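\documentclass[12pt]{article}
\title{A short proof of the structure theorem for tiling C*-algebras with finite symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rp}{\mathcal{R}_{\textnormal{punc}}}
\newcommand{\raf}{\mathcal{R}_{AF}}
\newcommand{\op}{\Omega_{\textnormal{punc}}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aw}{A_\omega}
\DeclareMathOperator{\Punc}{Punc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\maketitle

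\begin{abstract}
Starling proved that the crossed product of a substitution tiling C*-algebra
$\Aw$ by a finite symmetry group acting freely on the prototiles has real rank
zero, stable rank one, a unique trace, and $K_0$ ordered by that trace. We give
a short proof which does not use the structure theory of almost AF groupoids.
Both rank statements come from one triangular $3\times3$ matrix. We also
recover the almost AF property of the groupoid and the Rokhlin properties of
the action. The substitution need not force its border, and the statements
about the crossed product hold without freeness.
\end{abstract}

\section{Introduction}

A primitive aperiodic substitution $\omega$ on a finite set $\p$ of prototiles
in $\rd$ determines a groupoid $\rp$ and a C*-algebra $\Aw=C^*_r(\rp)$, both
introduced by Kellendonk \cite{Kel95}. Finite groups of rotations and
reflections which respect the substitution act on them. The standard example is
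the dihedral group of order $20$ acting on the Penrose tilings. Starling
\cite{St12} proved the following about such actions.

\begin{theorem}\label{main}
Let $G$ be a finite symmetry group for $(\p,\omega)$ acting freely on $\p$.
\begin{enumerate}
\item The algebra $\Aw\rtimes G$ is simple and has real rank zero, stable rank
one and a unique tracial state $\tau$. Projections $p,q$ in matrix algebras
over it with $\tau(p)<\tau(q)$ satisfy $p\precsim q$. In particular, $\tau$
determines the order on $K_0(\Aw\rtimes G)$.
\item The groupoid $\rp\rtimes G$ is almost AF with respect to $\raf\rtimes G$.
\item The action of $G$ on $\Aw$ has the weak Rokhlin property. It has the
tracial Rokhlin property if $\Aw$ has tracial rank zero.
\end{enumerate}
\end{theorem}

\noindent(The abstract of \cite{St12} reads ``tracial rank one''; the property
stated and proved in its body is stable rank one.)

For trivial $G$, Putnam \cite{Pu00} determined the order on $K_0$ using a large
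AF subalgebra. Phillips \cite{Ph05} abstracted his method into the theory of
almost AF groupoids, proving comparison, real rank zero and stable rank one by
three separate arguments. Starling obtains (1) by proving (2), identifying
$\Aw\rtimes G$ with a groupoid algebra, computing a Bratteli diagram, and
applying Phillips' theorems.

More general tools have appeared since. For minimal almost finite groupoids,
Suzuki \cite{Su17} proved stable rank one, and Ara, B\"onicke, Bosa and Li
\cite{ABBL} treated comparison and real rank zero. Archey and Phillips
\cite{ArPh20} pass rank properties up from a centrally large subalgebra.
Elliott, Li, Niu and Wang \cite{ELNW} pass them up from weak tracial
approximants, assuming strict comparison. The last two approaches require
approximately central cutoffs. Ito, Whittaker and Zacharias \cite{IWZ} showed
that $\Aw$ is $\mathcal Z$-stable and classifiable.

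In this paper we prove Theorem \ref{main} without any of these results. We use
the standard construction of $\Aw$, the Perron--Frobenius theorem, and textbook
facts on C*-algebras. The geometric input is that deleting a thin collar from
each supertile compresses any given locally defined operator into a finite
dimensional algebra.

The use of collars is due to Putnam, and trapping a projection between
projections of the subalgebra is also the plan of \cite{Pu00}, \cite{Ph05} and
\cite{ABBL}. Proving stable rank one by moving a zero divisor into triangular
form goes back to R{\o}rdam \cite{Ro91}; see also \cite{Pu90}, \cite{Ph05},
\cite{ArPh20} and \cite{Su17}. Three observations shorten the argument here.
First, one spectral projection of a compression gives both sides of the trap,
so comparison needs neither approximate commutation nor cancellation. Second,
an approximate kernel of a noninvertible element can be found directly in the
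finite dimensional algebra. Third, exchanging this kernel with the collar
produces the triangular form in one step. For a self-adjoint element the
exchange is a self-adjoint unitary, so real rank zero needs no further work.

Section \ref{tilings} recalls tilings. Section \ref{corners} contains the
C*-algebraic argument, and Section \ref{algebras} recalls $\Aw$ and describes
the collars. We prove (1) and (2) in Section \ref{actions}, and (3) in Section
\ref{rokhlin}. Neither (2) nor (3) is used for (1).

\section{Tilings}\label{tilings}

Our conventions follow \cite{St12} and \cite{KP00}. Tiles are possibly labeled
subsets of $\rd$ homeomorphic to the closed unit ball. A {\em patch} is a
finite set of tiles with disjoint interiors, and its {\em support} is their
union. The finite set $\p$ consists of {\em prototiles}, no two of which are
translates, each having $0$ in its interior. The tile $t=p+x$ has {\em type}
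$p$ and {\em puncture} $\x(t)=x$. The substitution assigns to $p\in\p$ a patch
$\omega(p)$ of translates of prototiles with support $\lambda p$, where
$\lambda>1$. It extends to patches and tilings by
$\omega(p+x)=\omega(p)+\lambda x$. The hull $\Omega$ consists of the tilings
each of whose patches occurs, up to translation, in some $\omega^n(p)$.

Let $M_{p'p}$ be the number of tiles of type $p$ in $\omega(p')$. We assume the
following throughout.

\begin{assumption}\label{standing}
The matrix $M$ is primitive, the tilings in $\Omega$ have finite local
complexity, $\omega:\Omega\to\Omega$ is injective, and $\vol(\partial p)=0$ for
each $p\in\p$.
\end{assumption}

This is weaker than what is assumed in \cite{St12}, where $\partial p$ has
box-counting dimension less than $d$ and $\omega$ forces its border. In the
usual tiling topology $\Omega$ is compact, translation is free and minimal,
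$\omega$ is a homeomorphism, and the set $\op$ of tilings with a puncture at
$0$ is a Cantor set (\cite{AP98}, Section 2; \cite{KP00}). Each $T\in\Omega$ is
partitioned into {\em $n$th-order supertiles} $\omega^n(t)$,
$t\in\omega^{-n}(T)$, and these partitions are nested. The type of
$\omega^n(t)$ is that of $t$.

\begin{defn}
A {\em symmetry group} for $(\p,\omega)$ is a subgroup $G\subset
O(d,\mathbb R)$ which permutes $\p$ and satisfies $\omega(gp)=g\omega(p)$ for
all $g\in G$ and $p\in\p$.
\end{defn}

Write $\Punc(n,p)$ for the set of punctures of $\omega^n(p)$. The following
estimate is Putnam's (\cite{Pu00}, Lemma 2.3); we include a proof.

\begin{lemma}\label{collar}
For each $R>0$,
\[
\beta_n(R):=\max_{p\in\p}
\frac{\#\{x\in\Punc(n,p)\mid\dist(x,\partial(\lambda^np))\le R\}}{\#\Punc(n,p)}
\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Let $L$ bound the diameters of the prototiles. The tiles counted in the
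numerator lie within $R+L$ of $\partial(\lambda^np)$. So the numerator is at
most a constant times
\[
\lambda^{nd}\vol\{y\mid\dist(y,\partial p)\le(R+L)\lambda^{-n}\},
\]
and this volume decreases to $\vol(\partial p)=0$. The denominator is at least
a positive constant times $\lambda^{nd}$.
\end{proof}

\section{C*-algebras with Finite Dimensional Corners}\label{corners}

In this section $A$ is a unital C*-algebra with a faithful tracial state
$\tau$, $\mathcal A\subset A$ is a dense $*$-subalgebra, and
$B_0\subset B_1\subset\cdots$ are finite dimensional C*-subalgebras containing
$1_A$. We write $\sim$ and $\precsim$ for Murray--von Neumann equivalence and
subequivalence, and extend $\tau$ to matrices by summing over the diagonal.

\begin{assumption}\label{hyp}\
\begin{enumerate}
\item[\textnormal{(a)}] The algebra $B=\overline{\cup B_n}$ has only one
tracial state.
\item[\textnormal{(b)}] For each finite $\mathcal F\subset\mathcal A$ there are
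projections $w_0\le w_1\le\cdots$ with $w_n\in B_n$,
$w_n\mathcal Fw_n\subset B_n$ and $\tau(w_n)\to1$.
\end{enumerate}
\end{assumption}

We use three standard facts.
\begin{enumerate}
\item[(F1)] {\em If $p,q\in B_n$ are projections and $\tau(p)<\tau(q)$, then
$p\precsim q$ in some $B_m$, $m\ge n$.} Otherwise each $B_m$ has a tracial
state which is larger at $p$ than at $q$. Extend these to states on $B$. A
weak* cluster point is a trace, and contradicts (a).
\item[(F2)] {\em If $p,q\in A$ are projections and $\|(1-q)p\|<1$, then
$p\precsim q$.} Indeed, $pqp$ is invertible in $pAp$, and $q(pqp)^{-1/2}$ is
the required partial isometry.
\item[(F3)] {\em Projections $s_n$ with $\tau(s_n)\to1$ converge strongly to
$1$ in the GNS representation of $\tau$, which is faithful.} This follows from
$\tau(y^*(1-s_n)y)\le\|y\|^2\tau(1-s_n)$.
\end{enumerate}

\begin{proposition}\label{comparison}
Under Assumption \ref{hyp}, $\tau$ is the only tracial state on $A$, and
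projections $p,q\in\mathbb M_k(A)$ with $\tau(p)<\tau(q)$ satisfy
$p\precsim q$.
\end{proposition}

\begin{proof}
A tracial state $\sigma$ agrees with $\tau$ on $B$. Given $a\in\mathcal A$,
take $(w_n)$ for $\{a\}$. Then
\[
|\sigma(a)-\tau(w_naw_n)|=|\sigma((1-w_n)a(1-w_n))|\le\|a\|\,\tau(1-w_n)\to0,
\]
so $\sigma$ is determined.

Assumption \ref{hyp} passes to matrix algebras, so we may take $k=1$. Choose
self-adjoint $a,b\in\mathcal A$ and $\eta<\frac12$ with
$\|a-p\|,\|b-q\|\le\eta$. Take $(w_n)$ for $\{a,b\}$, and fix $n$ so that
$w=w_n$ and $z=1-w$ satisfy $2\tau(z)<\tau(q)-\tau(p)$. Write $w=p_++p_-$,
where $p_+,p_-\in B_n$ are the spectral projections of $waw\in wB_nw$ for
$(\frac12,\infty)$ and $(-\infty,\frac12]$. Then
\[
p_+(1-p)p_+\le(\tfrac12+\eta)p_+,\qquad p_-pp_-\le(\tfrac12+\eta)p_- .
\]
By (F2), $p_+\precsim p\precsim1-p_-=p_++z$. In the same way $b$ gives
$q_+\in B_n$ with $q_+\precsim q\precsim q_++z$. Hence
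\[
\tau(p_++z)\le\tau(p)+\tau(z)<\tau(q)-\tau(z)\le\tau(q_+),
\]
and (F1) gives $p\precsim p_++z\precsim q_+\precsim q$.
\end{proof}

Since $\tau$ is faithful, it follows that a nonzero class in $K_0(A)$ is
positive exactly when its trace is strictly positive. We next locate
approximate kernels.

\begin{lemma}\label{kernel}
Let $x\in A$ be noninvertible and let $a\in\mathcal A$ satisfy $\|a-x\|<\eps$.
Take $(w_n)$ as in \textnormal{(b)} for a set containing $a^*a$. Then for some
$n$ there is a nonzero projection $e\in B_n$ with $e\le w_n$ and
$\|ae\|\le\eps$.
\end{lemma}

\begin{proof}
The spectral projection of $w_na^*aw_n\in w_nB_nw_n$ for $[0,\eps^2]$ works
unless it is zero. If it is zero for all $n$, then
$\|aw_n\xi\|\ge\eps\|w_n\xi\|$ for every $\xi$ in the GNS space, so
$\|a\xi\|\ge\eps\|\xi\|$ by (F3). Thus $x$ is bounded below and $x^*x$ is
invertible. The isometry $x(x^*x)^{-1/2}$ is unitary because $\tau$ is a
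faithful trace. So $x$ is invertible, a contradiction.
\end{proof}

\begin{proposition}\label{ranks}
Under Assumption \ref{hyp}, $A$ has stable rank one and real rank zero, and is
simple.
\end{proposition}

\begin{proof}
Let $x\in A$ be noninvertible and $\eps>0$. For the first two claims we must
approximate $x$ by an invertible element, self-adjoint if $x$ is. Choose
$a\in\mathcal A$ with $\|a-x\|<\eps$, and take $(w_n)$ for $\{a,a^*a,aa^*\}$.
Lemma \ref{kernel}, applied to $x$ and $x^*$, gives nonzero projections $e,f$
with
\[
\|ae\|\le\eps,\qquad\|fa\|\le\eps,
\]
which lie in $w_nB_nw_n$ for all large $n$. If $x=x^*$, take $a=a^*$ and $f=e$.

Fix such an $n$ for which $w=w_n$ and $z=1-w$ satisfy
$\tau(z)<\min\{\tau(e),\tau(f)\}$. By (F1) we may shrink $e$ and $f$, keeping
$e=f$ in the self-adjoint case, so that $e\sim z\sim f$ in some $B_m$ with
$m\ge n$. Comparing ranks gives $w-e\sim w-f$ in $B_m$. Adding three partial
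isometries, we get a unitary $u\in B_m$ with
\[
ueu^*=z,\qquad u(w-e)u^*=w-f,\qquad uzu^*=f .
\]
If $e=f$, take $u=v+v^*+(w-e)$ with $v^*v=e$ and $vv^*=z$, so that $u=u^*$.

Put $a_0=(1-f)a(1-e)$, so $\|a-a_0\|\le2\eps$. We have $u^*a_0e=0$ and
$zu^*a_0=u^*fa_0=0$. Relative to $1=e+(w-e)+z$, this says that
\[
u^*a_0=\begin{pmatrix}0&*&*\\0&c&*\\0&0&0\end{pmatrix},
\qquad c=u^*(w-f)(waw)(w-e)\in B_m .
\]
As $c$ has finite spectrum, so does $u^*a_0$. Therefore
\[
a_0+tu=u(u^*a_0+t)
\]
is invertible for some $t\in(0,\eps)$. It lies within $4\eps$ of $x$, and it is
self-adjoint if $x$ is.

Finally, let $I$ be a closed ideal containing a positive element $y$ of norm
one. Lemma \ref{kernel}, with $x=1-y$ and $\eps=\frac13$, gives a nonzero
projection $e$ with $\|e-ye\|<1$. Its image in $A/I$ is a projection of norm
less than one, so $e\in I$. Proposition \ref{comparison} gives
$1\precsim e\oplus\cdots\oplus e$ for enough summands, so $I=A$.
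\end{proof}

\section{The Tiling Groupoid and its C*-algebra}\label{algebras}

We recall the construction of $\Aw$ from \cite{Kel95} and \cite{KP00}. The
groupoid $\rp$ is translational equivalence on $\op$, with $r(T,T')=T$ and
$s(T,T')=T'$. A {\em graph} is a subset on which $r$ and $s$ are injective. The
topology has a basis of compact open graphs
\[
V(P,t_1,t_2)=\{(T,\,T+\x(t_1)-\x(t_2))\mid T\in\op,\ P-\x(t_1)\subset T\},
\]
where $P$ is a patch and $t_1,t_2\in P$. Their characteristic functions
$e(P,t_1,t_2)$ span a dense $*$-subalgebra $\mathcal E$ of $\Aw=C^*_r(\rp)$.

For $x,y\in\Punc(n,p)$, let $e^n_p(x,y)$ be the characteristic function of the
compact open graph
\[
E^n_p(x,y)=\{(\omega^n(T)-x,\ \omega^n(T)-y)\mid p\in T\in\Omega\}.
\]
These functions are matrix units for a unital subalgebra
\[
A_n\cong\bigoplus_{p\in\p}\mathbb M_{\#\Punc(n,p)}
\]
of $\Aw$. Let $q_{n,p}$ be the unit of the $p$th summand. Splitting supertiles
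of order $n+1$ into supertiles of order $n$ shows that $A_n\subset A_{n+1}$,
with multiplicity matrix $M$. The union of the $E^n_p(x,y)$ for fixed $n$ is a
compact open subgroupoid $\mathcal R_n$, and $\raf=\cup\mathcal R_n$. None of
this uses border forcing.

For $T\in\op$, let $\rho_n(T)$ be the distance from $0$ to the boundary of the
$n$th-order supertile of $T$ containing $0$. It equals
$\dist(x,\partial(\lambda^np))$ on $E^n_p(x,x)$, so $\rho_n\in A_n$. Nesting
gives $\rho_n\le\rho_{n+1}$. Let $w_n(R)\in A_n$ be the characteristic function
of $\{\rho_n>R\}$. These projections increase with $n$. A tracial state
$\sigma$ on $A_n$ is a convex combination of the normalized traces of the
summands, so
\begin{equation}\label{small}
\sigma(1-w_n(R))\le\beta_n(R).
\end{equation}

\begin{lemma}\label{cut}
Let $a\in\mathcal E$. If $R$ is large enough, then $w_n(R)a\in A_n$ for all
$n$.
\end{lemma}

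\begin{proof}
We may take $a=e(P,t_1,t_2)$. Let $R$ be at least the diameter of the support
of $P$, and let $e^n_p(x,x)\le w_n(R)$. Every tiling in $E^n_p(x,x)$ contains
$\omega^n(p)-x$, whose support covers that of $P-\x(t_1)$. So either all of
these tilings contain $P-\x(t_1)$ or none does. Accordingly $e^n_p(x,x)a$ is
$e^n_p(x,\,x-\x(t_1)+\x(t_2))$ or $0$. Now sum over $p$ and $x$.
\end{proof}

We also recall that $\op$ carries an $\rp$-invariant probability measure. To
obtain one, fix $p$, choose $T_n\in\Omega$ containing $\omega^n(p)$, and average
the point masses at $T_n-x$ over $x\in\Punc(n,p)$. With $R$ as in the last
proof, the masses of the range and source of $V(P,t_1,t_2)$ differ by at most
$\beta_n(R)$. So any weak* cluster point is invariant. Every invariant
probability measure has full support, by minimality.

\section{The Crossed Product by a Symmetry Group}\label{actions}

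Let $G$ be a finite symmetry group. It acts on $\rp$ by
$g(T,T')=(gT,gT')$. The induced action $\alpha$ on $\Aw$ preserves $\mathcal E$
and satisfies
\[
\alpha_g(e^n_p(x,y))=e^n_{gp}(gx,gy),\qquad\alpha_g(\rho_n)=\rho_n .
\]
Let $\delta_g\in\Aw\rtimes G$ be the unitary implementing $\alpha_g$. By
averaging over $G$, we get a probability measure $\mu$ on $\op$ which is
invariant under both $\rp$ and $G$. Then
\[
\tau\Big(\sum_ga_g\delta_g\Big)=\int_{\op}a_1(T,T)\,d\mu(T)
\]
is a tracial state. It is faithful, since $\mu$ has full support and the
canonical conditional expectations $\Aw\rtimes G\to\Aw\to C(\op)$ are faithful.

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Propositions \ref{comparison} and \ref{ranks}, it suffices to check
Assumption \ref{hyp} for
\[
A=\Aw\rtimes G,\qquad\mathcal A=\sum_g\mathcal E\delta_g,\qquad
B_n=\sum_gA_n\delta_g .
\]

For (b), take $w_n=w_n(R)$, with $R$ so large that Lemma \ref{cut} applies to
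every coefficient of every element of $\mathcal F$. As $w_n$ is $G$-invariant,
$w_n(a\delta_g)w_n=(w_naw_n)\delta_g\in B_n$ for each such coefficient $a$. By
(\ref{small}) and Lemma \ref{collar}, $\tau(w_n)\to1$.

For (a), let $\sigma$ be a tracial state on $B$. The row vectors
$t_n=(\sigma(e^n_p(x,x)))_{p\in\p}$ satisfy $t_n=t_{n+k}M^k$ for all $k$. By the
Perron--Frobenius theorem, the cones $[0,\infty)^{\p}M^k$ intersect in a single
ray. Together with $\sigma(1)=1$, this determines $t_n$, and hence $\sigma$ on
$A_n$. For $a\in A_n$ and $g\ne1$, freeness gives
\begin{equation}\label{vanish}
\sigma(a\delta_g)=\sum_p\sigma(q_{n,p}\,a\delta_g\,q_{n,p})
=\sum_p\sigma(a\,q_{n,p}q_{n,gp}\,\delta_g)=0 .
\end{equation}
So $\sigma$ is determined on every $B_n$.
\end{proof}

\begin{rmk}
Freeness was used only to get $\sigma(a\delta_g)=0$ in (\ref{vanish}), and this
holds without it. Let $a=e^n_p(x,y)$, $g\ne1$ and $m\ge n$. Then
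$\sigma(a\delta_g)=\sum_h\sigma(h\,a\,\alpha_g(h)\delta_g)$, where $h$ runs over
the projections $e^m_{p'}(x',x')$. Each term has modulus at most
$\sigma(h)\le1/\#\Punc(m,p')=O(\lambda^{-md})$. It vanishes unless
$gx'-x'=y-x$. This equation confines $x'$ to a fixed proper affine subspace,
which by comparison of volumes contains $O(\lambda^{m(d-1)})$ punctures of
$\omega^m(p')$. Letting $m\to\infty$ gives $\sigma(a\delta_g)=0$. Thus Theorem
\ref{main}(1) holds for every finite symmetry group.
\end{rmk}

We turn to the groupoid statement. The semidirect product $\rp\rtimes G$ is the
space $\rp\times G$, in which $((T,T'),g)$ has range $T$ and source $g^{-1}T'$.

\begin{defn}(\cite{Ph05}, Definitions 2.1 and 2.2)
An \'etale groupoid $\mathcal G$ with Cantor unit space is {\em almost AF} with
respect to an open subgroupoid $\mathcal G_0$ if the following hold.
\begin{enumerate}
\item[(i)] $\mathcal G_0$ is an increasing union of compact open principal
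subgroupoids containing the unit space.
\item[(ii)] For each compact $K\subset\mathcal G\setminus\mathcal G_0$ and each
$k\in\mathbb N$, there are $k$ compact graphs in $\mathcal G_0$ with source
$s(K)$ and pairwise disjoint ranges.
\item[(iii)] Each nonempty relatively open subset of a closed invariant set of
units has positive measure for some invariant probability measure.
\end{enumerate}
\end{defn}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The groupoids $\mathcal R_n\rtimes G$ are compact and open, and increase to
$\raf\rtimes G$. Suppose $((T,T'),g)\in\mathcal R_n\rtimes G$ has equal range
and source, so that $T'=gT$. The $n$th-order supertiles of $T$ and $T'$ at the
origin have the same type $p$, so $gp=p$. Hence $g=1$ and $T=T'$, proving (i).
Condition (iii) follows from minimality and the full support of $\mu$.

For (ii), compactness gives $R$ such that every $((T,T'),g)\in K$ has $T'=T+x$
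with $\|x\|\le R$. Since $(T,T')\notin\mathcal R_n$, we get
$\rho_n(g^{-1}T')=\rho_n(T')\le R$. So $\rho_n\le R$ on $s(K)$ for every $n$.
Choose $n$ with $\beta_n(R)<1/k$. For each $p$, the set of $x\in\Punc(n,p)$
within $R$ of $\partial(\lambda^np)$ then admits injections
$\phi_{p,1},\dots,\phi_{p,k}$ into $\Punc(n,p)$ with disjoint images. The
required graphs are the restrictions to source $s(K)$ of
$\bigcup_{p,x}E^n_p(\phi_{p,j}(x),x)\times\{1\}$, for $1\le j\le k$.
\end{proof}

\section{The Weak and Tracial Rokhlin Properties}\label{rokhlin}

In this section $G$ acts freely on $\p$. Theorem \ref{main}(1) for the trivial
group shows that $\Aw$ is simple, has real rank zero and comparison of
projections, and has $\tau$ as its only tracial state. For such an algebra the
two properties read as follows.

\begin{defn}(\cite{MS12}, Definition 2.7; \cite{Ph11}, Definition 1.2)
The action $\alpha$ has the {\em weak Rokhlin property} if there is a central
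sequence of positive contractions $f_k$ with $\tau(f_k)\to1/\#G$ and
$\|\alpha_g(f_k)\alpha_h(f_k)\|\to0$ for $g\ne h$.

It has the {\em tracial Rokhlin property} if, given a finite set $\mathcal F$,
$\eps>0$ and a positive $x$ of norm one, there are mutually orthogonal
projections $(e_g)_{g\in G}$, with sum $s$, such that
\begin{enumerate}
\item[(i)] $\|\alpha_g(e_h)-e_{gh}\|<\eps$ and $\|[e_g,a]\|<\eps$ for $g,h\in G$
and $a\in\mathcal F$;
\item[(ii)] $1-s$ is equivalent to a projection in $\overline{x\Aw x}$, and
$\|sxs\|>1-\eps$.
\end{enumerate}
\end{defn}

Like Starling, we use functions which rise slowly from the boundary of a
supertile. Defining them by Euclidean distance gives the commutator estimate at
once, with no need for a finite generating set. The passage to projections is a
direct form of a known argument; compare \cite{ELPW}, Section 5, and
\cite{MS12}, Theorem 5.1.

\begin{proof}[Proof of Theorem \ref{main}(3)]
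Let $\mathcal S\subset\p$ contain one prototile from each $G$-orbit. For
$k\ge1$ choose $n$ with $\beta_n(k)<1/k$, and put
\[
f_k=\min\{1,\rho_n/k\}\sum_{p\in\mathcal S}q_{n,p}\ \in C(\op).
\]
By freeness the $\alpha_g(f_k)$ are mutually orthogonal, and their sum lies
between $w_n(k)$ and $1$. So (\ref{small}) gives $\tau(f_k)\to1/\#G$ and
$\tau(f_k-f_k^2)\to0$.

Given $T\in\op$, let $W$ be the union of the interiors of the supports of its
$n$th-order supertiles with type in $\mathcal S$. At each puncture $x$ of $T$,
\[
f_k(T-x)=\min\{1,\ \dist(x,\rd\setminus W)/k\},
\]
which is $1/k$-Lipschitz in $x$. The commutator $[f_k,e(P,t_1,t_2)]$ is
supported on one graph, so its norm is its supremum norm. This is at most
$\|\x(t_1)-\x(t_2)\|/k$. Hence $(f_k)$ is central, and $\alpha$ has the weak
Rokhlin property.

Now suppose that $\Aw$ has tracial rank zero \cite{Lin01}. As $\Aw$ is
separable, this provides finite dimensional subalgebras $C_k$, with units
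$p_k$, such that for all $a\in\Aw$,
\[
\|[p_k,a]\|\to0,\qquad\dist(p_kap_k,C_k)\to0,\qquad\tau(p_k)\to1 .
\]
After passing to a subsequence of $(f_k)$, we may assume that $f_k$ commutes to
within $1/k$ with all unitaries of $C_k+\mathbb C(1-p_k)$. Averaging over these
unitaries shows that $p_kf_k$ is within $1/k$ of a self-adjoint element of
$C_k'\cap p_k\Aw p_k$. This algebra is isomorphic to a finite direct sum of
corners of $\Aw$, so it has real rank zero \cite{BP91}. It therefore contains a
self-adjoint $y_k$ with finite spectrum such that $\|y_k-p_kf_k\|\to0$.

Let $e_k=\chi_{[1/2,\infty)}(y_k)$. Since $e_k\le p_k$ and $e_k$ commutes with
$C_k$, the sequence $(e_k)$ is central. Write $e_k=r_ky_k$ with
$r_k=r_k^*\in C^*(y_k)$ and $\|r_k\|\le2$. Then $e_k-r_kf_k$ and $e_k-f_kr_k$
tend to $0$ in norm, so $\|e_k\alpha_g(e_k)\|\to0$ for $g\ne1$. In the $2$-norm
of $\tau$, both $y_k-f_k$ and $f_k-f_k^2$ tend to $0$, and hence so does
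$y_k-y_k^2$. Since $|e_k-y_k|\le2|y_k-y_k^2|$, we get $\tau(e_k)\to1/\#G$.

The almost orthogonal projections $\alpha_g(e_k)$ can be perturbed, by amounts
tending to $0$, to mutually orthogonal projections $e_{g,k}$. These satisfy (i)
for large $k$, and their sum $s_k$ has $\tau(s_k)\to1$. By real rank zero,
$\overline{x\Aw x}$ contains a nonzero projection $q$. Comparison gives
$1-s_k\precsim q$ for large $k$, and (F3) gives $\|s_kxs_k\|\to1$. This proves
(ii).
\end{proof}

\begin{rmk}
If $\Aw$ has tracial rank zero, then so does $\Aw\rtimes G$. As in \cite{St12},
this follows from Theorem \ref{main}(3) and \cite{Ph11}, Theorem 2.6, which
says that crossed products by finite group actions with the tracial Rokhlin
property preserve tracial rank zero for infinite dimensional simple separable
unital C*-algebras.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AP98} J. E. Anderson and I. F. Putnam, Topological invariants for
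substitution tilings and their associated C*-algebras, {\em Ergodic Theory
Dynam. Systems} 18 (1998), 509--537.

\bibitem{ABBL} P. Ara, C. B\"onicke, J. Bosa and K. Li, Strict comparison for
C*-algebras arising from almost finite groupoids, arXiv:2002.12221.

\bibitem{ArPh20} D. Archey and N. C. Phillips, Permanence of stable rank one
for centrally large subalgebras and crossed products by minimal homeomorphisms,
{\em J. Operator Theory} 83 (2020), 353--389.

\bibitem{BP91} L. G. Brown and G. K. Pedersen, C*-algebras of real rank zero,
{\em J. Funct. Anal.} 99 (1991), 131--149.

\bibitem{ELPW} S. Echterhoff, W. L\"uck, N. C. Phillips and S. Walters, The
structure of crossed products of irrational rotation algebras by finite
subgroups of $SL_2(\mathbb Z)$, {\em J. Reine Angew. Math.} 639 (2010),
173--221.

\bibitem{ELNW} G. A. Elliott, C. G. Li, Z. Niu and Q. Wang, Weak tracial
approximation and a weak Rokhlin property for C*-dynamical systems,
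arXiv:2610.37558.

\bibitem{IWZ} L. J. Ito, M. F. Whittaker and J. Zacharias, Classification of
tiling C*-algebras, arXiv:1908.00770.

\bibitem{Kel95} J. Kellendonk, Noncommutative geometry of tilings and gap
labelling, {\em Rev. Math. Phys.} 7 (1995), 1133--1180.

\bibitem{KP00} J. Kellendonk and I. F. Putnam, Tilings, C*-algebras, and
K-theory, in {\em Directions in Mathematical Quasicrystals}, CRM Monogr. Ser.
13, Amer. Math. Soc., 2000, 177--206.

\bibitem{Lin01} H. Lin, The tracial topological rank of C*-algebras,
{\em Proc. London Math. Soc.} 83 (2001), 199--234.

\bibitem{MS12} H. Matui and Y. Sato, $\mathcal Z$-stability of crossed products
by strongly outer actions, {\em Comm. Math. Phys.} 314 (2012), 193--228.

\bibitem{Ph05} N. C. Phillips, Crossed products of the Cantor set by free
minimal actions of $\mathbb Z^d$, {\em Comm. Math. Phys.} 256 (2005), 1--42.

\bibitem{Ph11} N. C. Phillips, The tracial Rokhlin property for actions of
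finite groups on C*-algebras, {\em Amer. J. Math.} 133 (2011), 581--636.

\bibitem{Pu90} I. F. Putnam, On the topological stable rank of certain
transformation group C*-algebras, {\em Ergodic Theory Dynam. Systems} 10
(1990), 197--207.

\bibitem{Pu00} I. F. Putnam, The ordered K-theory of C*-algebras associated
with substitution tilings, {\em Comm. Math. Phys.} 214 (2000), 593--605.

\bibitem{Ro91} M. R{\o}rdam, On the structure of simple C*-algebras tensored
with a UHF-algebra, {\em J. Funct. Anal.} 100 (1991), 1--17.

\bibitem{St12} C. Starling, Finite symmetry group actions on substitution
tiling C*-algebras, arXiv:1207.6301.

\bibitem{Su17} Y. Suzuki, Almost finiteness for general \'etale groupoids and
its applications to stable rank of crossed products, arXiv:1702.04875.

\end{thebibliography}
\end{document}
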